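\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\ffi{\varphi}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}

\begin{document}
\baselineskip=16pt

\centerline{\bf\LARGE The Furuta inequality with negative powers}
\medskip
\centerline{\bf\LARGE and two projections}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all real $p,t,\beta$ for which $A\ge B>0$ implies
$(A^{-t/2}B^pA^{-t/2})^\beta\le A^{(p-t)\beta}$. The new case is $0<t<p<1/2$, which was
left open in Tanahashi's work of 1999. We prove that the known bound
$\beta\le(2p-t)/(p-t)$ is best possible there. The counterexamples are $3\times3$ matrices,
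and for some of these exponents no $2\times2$ counterexample exists. The method also gives
the exact range of the complete form of the Furuta inequality for outer exponents at most
one.
\end{abstract}

\section*{Introduction}

The L\"owner--Heinz theorem \cite{L,H} says that $A\ge B\ge0$ implies $A^u\ge B^u$ for
$0\le u\le1$. In 1987 Furuta \cite{F} extended it to inequalities of the form
\begin{equation}\tag{F}\label{F}
\bigl(A^{-t/2}B^pA^{-t/2}\bigr)^\beta\le A^{(p-t)\beta}\qquad\mbox{whenever $A\ge B>0$}.
\end{equation}
Put $s:=t+(p-t)\beta$. Furuta's theorem states that \eqref{F} holds if $p>0$, $t\le0$,
$0<\beta\le1$ and $s\le1$. Tanahashi \cite{T1} proved that for $t<0$ this range cannot be
enlarged. An account of the theorem and its many applications is given in \cite{Fb}.

When $t>0$ the outer factors are negative powers of $A$, and \eqref{F} can hold with
$\beta>1$. Through the work of Yoshino \cite{Y}, Fujii, Furuta and Kamei \cite{FFK}, Kamei
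\cite{K} and Tanahashi \cite{T2}, it is known to hold in the following four cases, and hence
also for all smaller $\beta>0$:
$$
\begin{array}{lll}
\mbox{(I)}&0<t<p\le1,\ p\ge1/2,&s=1;\\
\mbox{(II)}&0<p<t\le1,\ p\le1/2,&s=0;\\
\mbox{(III)}&0<t<p<1/2,&s=2p;\\
\mbox{(IV)}&1/2<p<t\le1,&s=2p-1.
\end{array}
$$
Tanahashi \cite{T2} showed that $\beta$ cannot be increased in (I), (II) or (IV). Case (III)
was left open, the undecided region being
\begin{equation}\tag{Z}\label{Z}
0<t<p<1/2,\qquad 2p<s\le1.
\end{equation}
The question is discussed further by Furuta, Yamazaki and Yanagida \cite{FYY}. As far as we
know, it has not been settled.

Our approach resembles an argument in the paper of Ando and Hiai \cite{AH} on operator log-convex
functions. To derive a contradiction from an inequality for operator means, they pass to a
scaling limit, test it on two rank-one projections in general position, and read off a
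single matrix entry \cite[Lemma 2.2 and the proof of Theorem 2.1]{AH}. Since \eqref{F} is
homogeneous, scaling the whole space gives nothing here. We scale a two-dimensional subspace
and keep a third direction fixed, and we take $B$ to be a weighted sum of two orthogonal
rank-one projections. The negative power of $A$ tilts these projections against each other.
One diagonal entry of the left-hand side of \eqref{F} then grows without bound as soon as
$s>2p$.

In this way we prove that \eqref{F} fails at every point of \eqref{Z}, even if an arbitrary
constant is allowed on the right-hand side. This completes the determination of the real
exponents for which \eqref{F} holds. We also show that the third dimension is needed: in a
part of \eqref{Z} the inequality is true for all $2\times2$ matrices.

Section 1 fixes notation and recalls why the known conditions are sufficient. Section 2
contains the main theorem and the resulting list of all admissible exponents. In Section 3
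the same test matrices are applied to the complete form of the Furuta inequality, due to
Yuan and Gao \cite{YG}. Section 4 deals with $2\times2$ matrices.

\section{Negative powers: motivation}

Operators are bounded and act on a complex Hilbert space, and $A>0$ means that $A$ is
positive and invertible. For a vector $x$ we write $xx^*$ for the operator
$\xi\mapsto\<x,\xi\>x$. For positive functions of a parameter $a$, the notation $f\asymp g$
means that $f/g$ and $g/f$ remain bounded as $a\to\infty$.

Unless stated otherwise, $p,\beta>0$ and $t\in\bR$. We use the abbreviations
\begin{equation}\label{E-1.1}
X:=A^{-t/2}B^pA^{-t/2},\qquad\gamma:=(p-t)\beta,\qquad s:=t+\gamma.
\end{equation}
Thus \eqref{F} reads $X^\beta\le A^\gamma$. Note that
\begin{equation}\label{E-1.2}
s-p=(p-t)(\beta-1).
\end{equation}
Every order inequality considered below extends from $A\ge B>0$ to $A\ge B\ge0$ with $A>0$.
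Indeed, one replaces $B$ by $(1-\eps)B+\eps A$ and lets $\eps\searrow0$.

The next proposition contains (I)--(IV) and is due to the authors cited there
\cite{Y,FFK,K,T2}. We repeat its proof because it shows where each hypothesis enters.

\begin{proposition}\label{P-1.1}Let $t>0$. Then \eqref{F} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\beta\le1$ and $p\le1$;
\item[\rm(ii)] $\beta>1$ and the three numbers $t$, $s$, $2p-s$ lie in $[0,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i) we apply the L\"owner--Heinz theorem twice. Assume (ii), and note that $p\le1$.
We must show that $M:=A^{t/2}X^\beta A^{t/2}\le A^s$.

Let $1<\beta\le2$. The identity $(TT^*)^\beta=T(T^*T)^{\beta-1}T^*$ for
$T:=A^{-t/2}B^{p/2}$, together with $A^{-t}\le B^{-t}$, gives
$$
M=B^{p/2}\bigl(B^{p/2}A^{-t}B^{p/2}\bigr)^{\beta-1}B^{p/2}
\le B^{p+(p-t)(\beta-1)}=B^s\le A^s.
$$

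For $\beta>2$ we use induction on $\lceil\beta\rceil$. The exponent $\beta-2$ satisfies (i)
or (ii). Indeed, if $\beta-2>1$, then its value of $s$ lies between $p$ and the original $s$
by \eqref{E-1.2}. Hence $X^{\beta-2}\le A^{(p-t)(\beta-2)}$, and
\begin{equation}\label{E-1.3}
M=B^pA^{-t/2}X^{\beta-2}A^{-t/2}B^p\le B^pA^{s-2p}B^p\le B^s\le A^s,
\end{equation}
where the second inequality uses $-1\le s-2p\le0$.
\end{proof}

The hypothesis $s\le2p$ is used only in \eqref{E-1.3}, and it might seem to be a defect of
the proof. At $t=0$ it is certainly superfluous, since \eqref{F} then holds whenever
$s=p\beta\le1$. Nevertheless, we will establish the following:
\begin{itemize}
\item[($1^\circ$)] for $t>0$ and $\beta>1$, every hypothesis in Proposition
\ref{P-1.1}\,(ii) is necessary, and $3\times3$ matrices suffice to show this;
\item[($2^\circ$)] the necessity of $s\le2p$ cannot in general be shown with $2\times2$
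matrices.
\end{itemize}

\section{Operator order, negative powers, and two projections}

For positive definite $n\times n$ matrices $P$ and $Q$, the {\it log-majorization}
$P\prec_{\log}Q$ means that $\det P=\det Q$ and that, for each $k$, the product of the $k$
largest eigenvalues of $P$ is at most the corresponding product for $Q$. Statement
($1^\circ$) is part of the next theorem.

\begin{theorem}\label{T-2.1}
For $p,t>0$ and $\beta>1$, with the notation \eqref{E-1.1}, these five conditions are
equivalent:
\begin{itemize}
\item[\rm(a1)] $t$, $s$ and $2p-s$ lie in $[0,1]$;
\item[\rm(a2)] $X^\beta\le A^\gamma$ for all operators $A\ge B>0$;
\item[\rm(a3)] $A^{-\gamma/2}X^\beta A^{-\gamma/2}\prec_{\log}(A^{-1/2}BA^{-1/2})^{p\beta}$
for all positive definite matrices $A,B$ of the same size;
\item[\rm(a4)] $X^\beta\le A^\gamma$ for all real $3\times3$ matrices $A\ge B>0$;
\item[\rm(a5)] there is a constant $K$ such that $X^\beta\le KA^\gamma$ for all real
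$3\times3$ matrices $A\ge B>0$.
\end{itemize}
In particular, \eqref{F} fails at every point of \eqref{Z}.
\end{theorem}

We first prove an estimate whose role is similar to that of the explicit diagonalization in
\cite[Lemma 2.2]{AH}.

\begin{lemma}\label{L-2.2}
Let $\ffi$ be a nonnegative function on $[0,\infty)$.
\begin{itemize}
\item[\rm(1)] If $G\ne0$ is a positive semidefinite $2\times2$ matrix and $\lambda:=\|G\|$,
then
$$
\ffi(G)_{ii}\ge\ffi(\lambda)\lambda^{-2}|G_{12}|^2,\qquad i=1,2.
$$
\item[\rm(2)] Let $x,y$ be nonzero vectors, $S:=xx^*+yy^*$ and $\lambda:=\|S\|$. Then
$\max\{\|x\|^2,\|y\|^2\}\le\lambda\le\|x\|^2+\|y\|^2$, and every vector $\xi\perp y$
satisfies
$$
\<\xi,\ffi(S)\xi\>\ge\ffi(\lambda)\lambda^{-3}|\<\xi,x\>|^2|\<x,y\>|^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1)\enspace Let $\psi$ be a unit eigenvector of $G$ for $\lambda$, and let $\mu$ be the other
eigenvalue. Since $G=\mu I+(\lambda-\mu)\psi\psi^*$, we have
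\begin{equation}\label{E-2.1}
|G_{12}|=(\lambda-\mu)|\psi_1\psi_2|\le\lambda|\psi_i|,\qquad i=1,2.
\end{equation}
The assertion follows from $\ffi(G)\ge\ffi(\lambda)\psi\psi^*$.

(2)\enspace The bounds on $\lambda$ are clear. Let $T$ be the operator with columns $x$ and
$y$, so that $S=TT^*$. The Gram matrix $G:=T^*T$ has norm $\lambda$, and
$|G_{12}|=|\<x,y\>|$. With $\psi$ as in (1), the vector $\lambda^{-1/2}T\psi$ is a unit
eigenvector of $S$ for $\lambda$. Therefore
$$
\<\xi,\ffi(S)\xi\>\ge\ffi(\lambda)\lambda^{-1}|\<\xi,T\psi\>|^2
=\ffi(\lambda)\lambda^{-1}|\<\xi,x\>|^2|\psi_1|^2,
$$
and \eqref{E-2.1} finishes the proof.
\end{proof}

We will use two families of test matrices, depending on a parameter $a\ge2$. In both of them
\begin{equation}\label{E-2.2}
B=c\,(e_1e_1^*+a\,e_2e_2^*)
\end{equation}
with orthonormal vectors $e_1,e_2$ and a constant $c$.

The {\it two-dimensional pair} is defined, with $\sin\theta=a^{-1/2}$ and $0<\theta<\pi/2$,
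by
\begin{equation}\label{E-2.3}
A:=\diag(1,a),\quad e_1:=(\cos\theta,-\sin\theta),\quad e_2:=(\sin\theta,\cos\theta),
\quad c:=\tfrac13.
\end{equation}
Here $\<e_1,A^{-1}e_1\>\le1$ and $\<e_2,A^{-1}e_2\>\le2/a$. So $\Tr A^{-1}B\le1$, and hence
$B\le A$.

The {\it three-dimensional pair} is defined by
\begin{equation}\label{E-2.4}
A:=\diag(1,a,2a),\quad e_1:=\tfrac1{\sqrt3}(1,1,1),\quad e_2:=\tfrac1{\sqrt2}(0,1,-1),
\quad c:=\tfrac12.
\end{equation}
Here $e_1e_1^*\le I\le A$ and $a\,e_2e_2^*\le\diag(0,a,a)\le A$, so again $B\le A$. For this
pair and every $u\in\bR$,
\begin{equation}\label{E-2.5}
\begin{gathered}
\<e_1,A^ue_1\>={1+(1+2^u)a^u\over3},\qquad\<e_2,A^ue_2\>={(1+2^u)a^u\over2},\\
\<e_1,A^ue_2\>={(1-2^u)a^u\over\sqrt6}.
\end{gathered}
\end{equation}

\medskip\noindent
{\it Proof of Theorem \ref{T-2.1}.}\enspace
Proposition \ref{P-1.1} gives (a1) $\Rightarrow$ (a2).

For (a2) $\Rightarrow$ (a3) we use the antisymmetric tensor power argument of \cite{AH0}.
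Applying (a2) to $A$ and $B/\|A^{-1/2}BA^{-1/2}\|$, we obtain
\begin{equation}\label{E-2.6}
\|A^{-\gamma/2}X^\beta A^{-\gamma/2}\|\le\|A^{-1/2}BA^{-1/2}\|^{p\beta}
\end{equation}
for all $A,B>0$. The same inequality for $\wedge^kA$ and $\wedge^kB$ compares the products of
the $k$ largest eigenvalues. Both sides of (a3) have determinant
$(\det B/\det A)^{p\beta}$, so (a3) follows.

Since (a3) contains \eqref{E-2.6}, it implies (a4), and (a4) $\Rightarrow$ (a5) is trivial.

Now assume (a5). The inequality $X^\beta\le KA^\gamma$ then holds for singular $B$ as well.
It also holds for real $2\times2$ matrices, as we see by passing to $A\oplus1$ and
$B\oplus1$. We derive (a1) in three steps. Steps 1 and 2 recover the necessary conditions
already known from \cite{T2}, and Step 3 gives the new one.

{\it Step 1: $p\le1$, $t\le1$ and $0\le s\le1$.}\enspace
For a unit vector $e$ put $m(u):=\<e,A^{-u}e\>$ and $B:=m(1)^{-1}ee^*$. Then $B\le A$. With
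$x:=A^{-t/2}e$ we have $X^\beta=m(1)^{-p\beta}m(t)^{\beta-1}xx^*$ and
$\<x,A^{-\gamma}x\>=m(s)$. Hence $X^\beta\le KA^\gamma$ means that
\begin{equation}\label{E-2.7}
m(t)^{\beta-1}m(s)\le Km(1)^{p\beta}.
\end{equation}

First take $A:=\diag(1,a)$ and $e:=(\sqrt w,\sqrt{1-w})$ with $0<w<1$, so that
$m(u)=w+(1-w)a^{-u}$. As $a\to\infty$, both $m(t)$ and $m(1)$ tend to $w$. By \eqref{E-2.7},
$m(s)$ remains bounded, so $s\ge0$. Since $m(s)\ge w$, we also get $w^\beta\le Kw^{p\beta}$.
Letting $w\searrow0$ gives $p\le1$.

Next take $A:=\diag(1,a^{-1})$ and $e:=(\sqrt{1-a^{-1}},a^{-1/2})$ with $a\ge2$. Then
$m(u)=1-a^{-1}+a^{u-1}$, so $m(1)\le2$ and $m(u)\ge\max\{1/2,a^{u-1}\}$. As $\beta>1$,
letting $a\to\infty$ in \eqref{E-2.7} gives $t\le1$ and $s\le1$.

{\it Step 2: $2p-s\le1$.}\enspace
If $t\le p$, then $s\ge p$ by \eqref{E-1.2}, and so $2p-s\le p\le1$. Let $t>p$, and take the
pair \eqref{E-2.3}. We have $X\le A^{p-t}\le I$ and $X_{11}=(B^p)_{11}\ge3^{-p}$, so
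$\|X\|\asymp1$. Moreover,
$$
X_{12}=3^{-p}a^{-t/2}(a^p-1)\sin\theta\cos\theta\asymp a^{p-(1+t)/2}.
$$
By Lemma \ref{L-2.2}\,(1),
$$
Ka^{s-t}\ge(X^\beta)_{22}\ge\|X\|^{\beta-2}X_{12}^2\asymp a^{2p-1-t}.
$$
Therefore $s\ge2p-1$.

{\it Step 3: $s\le2p$.}\enspace
If $t\ge p$, then $s\le p$ by \eqref{E-1.2}. Let $t<p$, and take the pair \eqref{E-2.4}.
Since $e_1\perp e_2$, we have $B^p=2^{-p}(e_1e_1^*+a^pe_2e_2^*)$. Hence
$$
X=xx^*+yy^*,\qquad x:=2^{-p/2}A^{-t/2}e_1,\quad y:=(a/2)^{p/2}A^{-t/2}e_2.
$$
Formula \eqref{E-2.5} with $u=-t$ gives
$$
\|x\|^2\le1,\qquad\|y\|^2\asymp a^{p-t},\qquad|\<x,y\>|^2\asymp a^{p-2t},
$$
where the last relation uses $2^{-t}\ne1$. In particular, $\lambda:=\|X\|\asymp a^{p-t}$.

The vector $\xi:=(1,0,0)$ is orthogonal to $y$ and satisfies $A\xi=\xi$ and
$|\<\xi,x\>|^2=2^{-p}/3$. By Lemma \ref{L-2.2}\,(2),
\begin{equation}\label{E-2.8}
K\ge\<\xi,X^\beta\xi\>\ge{2^{-p}\over3}\,\lambda^{\beta-3}|\<x,y\>|^2
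\asymp a^{(p-t)(\beta-3)+p-2t}=a^{s-2p}.
\end{equation}
Letting $a\to\infty$ gives $s\le2p$, and (a1) is proved.

Finally, at a point of \eqref{Z} we have $\beta=(s-t)/(p-t)>2$ and $2p-s<0$. So (a1) fails,
and therefore so does \eqref{F}.\qed

\bigskip
Together with the earlier results, this gives the whole range of \eqref{F}.

\begin{theorem}\label{T-2.3}
Let $p,\beta>0$ and $t\in\bR$. Then \eqref{F} holds exactly in the following cases:
\begin{itemize}
\item[\rm(b1)] $t<0$, $\beta\le1$ and $s\le1$;
\item[\rm(b2)] $t=0$ and $p\beta\le1$;
\item[\rm(b3)] $t>0$, $\beta\le1$ and $p\le1$;
\item[\rm(b4)] $t>0$, $\beta>1$ and $t,\,s,\,2p-s\in[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
For $t<0$ this is the combination of \cite{F} and \cite{T1}. For $t=0$ it is the fact that a
positive power $x^u$ is operator monotone exactly when $u\le1$. For $t>0$ and $\beta\le1$,
sufficiency is Proposition \ref{P-1.1}\,(i), and necessity follows from the first test in
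Step 1, which does not use $\beta>1$. The remaining case is Theorem \ref{T-2.1}.
\end{proof}

The other real exponents reduce to these. If $p\beta=0$, then \eqref{F} is an equality. If
$p\beta<0$, it fails for scalars. If $p,\beta<0$, it is the same inequality as the one for
$(-p,-t,-\beta)$.

\begin{remark}\label{R-2.4}\rm
For $\beta=3$ the failure can be checked without Lemma \ref{L-2.2}. In this case \eqref{F} is
equivalent to
\begin{equation}\label{E-2.9}
B^pA^{-t}B^pA^{-t}B^p\le A^{3p-2t}.
\end{equation}
For the pair \eqref{E-2.4}, the $(1,1)$-entry of the right-hand side is $1$, and that of the
left-hand side is
$$
{2^{-3p}\over3}\Bigl\{\<e_1,A^{-t}e_1\>^2+{(1-2^{-t})^2\over6}\,a^{p-2t}\Bigr\}.
$$
This is unbounded when $p>2t>0$. The factor $1-2^{-t}$ shows why $t=0$ is exceptional. It
also shows why $A$ needs two different eigenvalues of order $a$.
\end{remark}

\begin{remark}\label{R-2.5}\rm
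Step 3 is not restricted to power functions. Let $0<t<p$, and let $\ffi$ be a continuous
nonnegative function on $[0,\infty)$ such that $\ffi(X)\le\ffi(A^{p-t})$ for all real
$3\times3$ matrices $A\ge B>0$. Lemma \ref{L-2.2}\,(2) shows that
$\ffi(\lambda)=O(a^{2p-t})$. Since $\lambda\asymp a^{p-t}$ depends continuously on $a$, we
conclude that
$$
\ffi(\lambda)=O\bigl(\lambda^{(2p-t)/(p-t)}\bigr)\qquad\mbox{as $\lambda\to\infty$}.
$$
\end{remark}

\section{Further optimal exponents}

In this section the outer factors are positive powers of $A$. Fix $r>0$ and $p>q>0$, and
write
$$
Y_u:=A^{r/2}B^uA^{r/2},\qquad u>0.
$$
Yuan and Gao \cite{YG} proved that $A\ge B\ge0$ implies
\begin{equation}\label{E-3.1}
Y_p^{\kappa/(p+r)}\le Y_q^{\kappa/(q+r)}
\end{equation}
for $\kappa=r+\min\{p,\,2q+\min\{1,r\}\}$. They called this the {\it complete form} of the
Furuta inequality, and they also examined the optimality of the exponent. We know of no
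earlier proof of optimality that covers $0<r<1$. The next theorem treats all $r>0$, under the
restriction that the outer exponent on the left of \eqref{E-3.1} is at most one.

\begin{theorem}\label{T-3.1}
For $r>0$, $p>q>0$ and $0<\kappa\le p+r$, these three conditions are equivalent:
\begin{itemize}
\item[\rm(c1)] $\kappa\le2q+r+\min\{1,r\}$;
\item[\rm(c2)] \eqref{E-3.1} holds for all operators $A\ge B>0$;
\item[\rm(c3)] there is a constant $K$ such that
$Y_p^{\kappa/(p+r)}\le KY_q^{\kappa/(q+r)}$ for all real $3\times3$ matrices $A\ge B>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(c1) $\Rightarrow$ (c2) follows from \cite{YG} and the L\"owner--Heinz theorem, and
(c2) $\Rightarrow$ (c3) is trivial.

Assume (c3), and let $A,B$ be either of the pairs \eqref{E-2.3} and \eqref{E-2.4}. Put
$x:=A^{r/2}e_1$ and $y:=A^{r/2}e_2$. For both pairs we have $\|y\|^2\asymp a^r$ and
$\|x\|^2=O(a^r)$. In the real plane spanned by $x$ and $y$, choose orthonormal coordinates in
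which $y=(\|y\|,0)$ and $x=(x_1,x_2)$. Then
$$
x_1^2={\<x,y\>^2\over\|y\|^2}>0,\qquad x_2^2=\|x\|^2-x_1^2>0.
$$
By \eqref{E-2.2}, $Y_u$ vanishes on the orthogonal complement of this plane, and on the plane
$$
Y_u=c^u\begin{bmatrix}a^u\|y\|^2+x_1^2&x_1x_2\\x_1x_2&x_2^2\end{bmatrix}.
$$

Fix $u>0$. For large $a$, the larger eigenvalue of this matrix is $\asymp a^{u+r}$, and the
smaller one is at most $c^ux_2^2$. The eigenvector for the larger eigenvalue is
$(\cos\theta_u,\sin\theta_u)$, where $|\theta_u|<\pi/4$ and
$$
\tan2\theta_u={2x_1x_2\over a^u\|y\|^2+x_1^2-x_2^2}.
$$
Thus $\theta_u\to0$ and $|\theta_u|\asymp|x_1x_2|a^{-u-r}$. Since $p>q$, it follows that
$$
\sin^2(\theta_q-\theta_p)\asymp x_1^2x_2^2\,a^{-2q-2r}.
$$

Now evaluate the inequality in (c3) at $(-\sin\theta_q,\cos\theta_q)$, the eigenvector for
the smaller eigenvalue of $Y_q$ on the plane. This gives
$$
\|Y_p\|^{\kappa/(p+r)}\sin^2(\theta_q-\theta_p)\le K\bigl(c^qx_2^2\bigr)^{\kappa/(q+r)},
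$$
and hence
\begin{equation}\label{E-3.2}
a^{\kappa-2q-2r}x_1^2x_2^2=O\bigl((x_2^2)^{\kappa/(q+r)}\bigr).
\end{equation}

For the pair \eqref{E-2.3} we have $\<x,y\>=(1-a^r)\sin\theta\cos\theta$ and
$x_2^2\|y\|^2=\det A^r=a^r$. So $x_1^2\asymp a^{r-1}$ and $x_2^2\asymp1$, and \eqref{E-3.2}
yields $\kappa\le2q+r+1$.

For the pair \eqref{E-2.4}, formula \eqref{E-2.5} gives
$$
x_1^2={(2^r-1)^2\over3(1+2^r)}\,a^r,\qquad x_2^2={1\over3}+{2^{r+2}\over3(1+2^r)}\,a^r.
$$
So \eqref{E-3.2} yields $\kappa-2q\le r\kappa/(q+r)$, that is, $\kappa\le2q+2r$.

These two bounds together are (c1).
\end{proof}

\section{More about $2\times2$ matrices}

For the L\"owner--Heinz theorem, and for Steps 1 and 2 above, $2\times2$ matrices are enough
to rule out every inadmissible exponent. The next proposition shows that this is no longer so
in \eqref{Z}, and thereby proves ($2^\circ$).

\begin{proposition}\label{P-4.1}
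Let $t>0$, $\beta\ge2$, $p\beta\le1$ and $s\ge0$. Then \eqref{F} holds for all $2\times2$
matrices $A\ge B>0$.
\end{proposition}

The hypotheses are met at the points of \eqref{Z} with $(2p-t)/(p-t)<\beta\le1/p$. Such
points exist for every $p<1/2$ and every $t<p(1-2p)/(1-p)$. For instance, when $p=1/3$ and
$t=1/9$, the inequality \eqref{E-2.9} is true for $2\times2$ matrices and false for
$3\times3$ matrices.

For $b>0$ and $w=\cosh\delta$ with $\delta>0$, define
$$
T_b(w):=\cosh b\delta,\qquad U_b(w):={\sinh b\delta\over\sinh\delta}.
$$
These functions extend continuously to $w=1$. A prime denotes differentiation in $w$, so that
$T_b'=bU_b$.

\begin{lemma}\label{L-4.2}
If $0<b\le1$, then $T_b$ is concave on $[1,\infty)$. If $b\ge2$, then
$$
U_b'(w)>0\quad\mbox{and}\quad|U_b''(w)|\sinh\delta\le(b-2)U_b'(w),\qquad w>1.
$$
\end{lemma}

\begin{proof}
The logarithmic derivative of $U_b$ with respect to $\delta$ is $b\coth b\delta-\coth\delta$.
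It is nonpositive for $b\le1$, because $v\coth v$ is increasing. This proves the first
assertion.

Let $b\ge2$, and put $h(\delta,v):=\cosh\delta+v\sinh\delta$ for $-1\le v\le1$. Integration
by parts verifies the second equality in
$$
U_b'(w)={b\cosh b\delta\,\sinh\delta-\sinh b\delta\,\cosh\delta\over\sinh^3\delta}
={b(b^2-1)\over4}\int_{-1}^1(1-v^2)\,h(\delta,v)^{b-2}\,dv.
$$
Hence $U_b'(w)>0$. Since $|\partial h/\partial\delta|\le h$, the derivative of $U_b'(w)$ with
respect to $\delta$ is at most $(b-2)U_b'(w)$ in absolute value. That derivative equals
$U_b''(w)\sinh\delta$.
\end{proof}

\noindent
{\it Proof of Proposition \ref{P-4.1}.}\enspace
It suffices to prove \eqref{E-2.6} for all positive definite $2\times2$ matrices $A,B$. Both
sides of \eqref{E-2.6} are multiplied by the same factor when $A$ or $B$ is multiplied by a
positive scalar. So we may assume that $\det A=\det B=1$. A positive definite $2\times2$
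matrix $P$ of determinant one satisfies $\frac12\Tr P=\cosh\log\|P\|$. We therefore have to
show that
\begin{equation}\label{E-4.1}
f:=\tfrac12\Tr A^{-\gamma}X^\beta\ \le\ g:=T_{p\beta}\bigl(\tfrac12\Tr A^{-1}B\bigr).
\end{equation}

Write $A=\diag(a_1,a_2)$ and $B=V\diag(b_1,b_2)V^*$ with $V$ unitary. We fix the eigenvalues
and let $\sigma:=|V_{12}|^2$ vary in $[0,1]$. For real $u,v$, the number $\Tr A^vB^u$ is an
affine function of $\sigma$ with slope $-(a_1^v-a_2^v)(b_1^u-b_2^u)$. Thus $g$ is a concave
function of $\sigma$ by Lemma \ref{L-4.2}.

Put
$$
w:=\tfrac12\Tr A^{-t}B^p,\qquad L:=\tfrac12\Tr A^{-s}B^p,\qquad N:=\tfrac12\Tr A^{-\gamma}.
$$
Then $w$ and $L$ are affine in $\sigma$, and $N$ is constant. Since $t,s\ge0$, the slopes
satisfy $\dot w\dot L\ge0$. The eigenvalues of $X$ are $e^{\pm\delta}$, where
$\cosh\delta=w$. Hence $X^\beta=T_\beta(w)I+U_\beta(w)(X-wI)$, and
$$
f=T_\beta(w)N+U_\beta(w)(L-wN).
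$$
Moreover, $\|X-wI\|=\sinh\delta$, so
\begin{equation}\label{E-4.2}
|L-wN|=\tfrac12\bigl|\Tr A^{-\gamma}(X-wI)\bigr|\le N\sinh\delta.
\end{equation}

If $\dot w=0$, then $f$ is affine in $\sigma$. Otherwise $w>1$ for $0<\sigma<1$. Using
$T_\beta''=\beta U_\beta'$, we then compute
$$
\ddot f=\dot w^2\bigl\{(\beta-2)U_\beta'(w)N+U_\beta''(w)(L-wN)\bigr\}
+2U_\beta'(w)\dot w\dot L.
$$
This is nonnegative by \eqref{E-4.2} and Lemma \ref{L-4.2}. So $f-g$ is convex on $[0,1]$ in
either case. At $\sigma=0$ and $\sigma=1$ the matrices $A$ and $B$ commute, and there $f=g$.
This proves \eqref{E-4.1}.\qed

\bigskip
We have not determined the exact range of \eqref{F} for $2\times2$ matrices. However, in
dimension two the inequality holds up to a constant at every point of \eqref{Z}. Thus three is
the smallest size that can be used in (a5).

\begin{proposition}\label{P-4.3}
Let $0<t<p\le1$, $\beta\ge2$ and $s\le1$. Then $X^\beta\le2(1+2^\beta)A^\gamma$ for all
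$2\times2$ matrices $A\ge B>0$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $A=\diag(1,a)$ with $a\ge1$. Let $\lambda:=\|X\|$, with
unit eigenvector $\psi$. From $X\le A^{p-t}$ we get $X_{11}\le1$ and
$(X^\beta)_{22}\le\lambda^\beta\le a^\gamma$. The smaller eigenvalue of $X$ is at most
$X_{11}$, so
$$
(X^\beta)_{11}\le1+\lambda^\beta|\psi_1|^2.
$$
A positive $2\times2$ matrix is at most twice its diagonal part. It is therefore enough to
show that $\lambda^\beta|\psi_1|^2\le2^\beta$, and for this we may assume that $\lambda>2$.

The equation $(\lambda-X_{11})\psi_1=X_{12}\psi_2$ gives $|\psi_1|\le2|X_{12}|/\lambda$. Let
$b:=\|B\|\le a$, with unit eigenvector $v$. Then $b|v_1|^2\le B_{11}\le1$, and
$|(B^p)_{12}|\le b^p|v_1|$ as in \eqref{E-2.1}. Hence $|X_{12}|^2\le a^{-t}b^{2p-1}$.

Furthermore, $2<\lambda\le\Tr X\le1+a^{-t}b^p$, which shows that $b>1$ and
$\lambda\le2a^{-t}b^p$. Combining these estimates, we obtain
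$$
\lambda^\beta|\psi_1|^2\le4\lambda^{\beta-2}a^{-t}b^{2p-1}
\le2^\beta a^{-t(\beta-1)}b^{p\beta-1}\le2^\beta b^{s-1}\le2^\beta.
$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH0}
T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type inequalities,
{\it Linear Algebra Appl.} {\bf 197/198} (1994), 113--131.

\bibitem{AH}
T. Ando and F. Hiai, Operator log-convex functions and operator means,
{\it Math. Ann.} {\bf 350} (2011), 611--630.

\bibitem{FFK}
M. Fujii, T. Furuta and E. Kamei, Complements to the Furuta inequality,
{\it Proc. Japan Acad. Ser. A} {\bf 70} (1994), 239--242.

\bibitem{F}
T. Furuta, $A\ge B\ge0$ assures $(B^rA^pB^r)^{1/q}\ge B^{(p+2r)/q}$ for $r\ge0$, $p\ge0$,
$q\ge1$ with $(1+2r)q\ge p+2r$, {\it Proc. Amer. Math. Soc.} {\bf 101} (1987), 85--88.

\bibitem{Fb}
T. Furuta, {\it Invitation to Linear Operators}, Taylor \& Francis, London, 2001.

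\bibitem{FYY}
T. Furuta, T. Yamazaki and M. Yanagida, On a conjecture related to Furuta-type inequalities
with negative powers, {\it Nihonkai Math. J.} {\bf 9} (1998), 213--218.

\bibitem{H}
E. Heinz, Beitr\"age zur St\"orungstheorie der Spektralzerlegung,
{\it Math. Ann.} {\bf 123} (1951), 415--438.

\bibitem{K}
E. Kamei, Complements to the Furuta inequality, II,
{\it Math. Japon.} {\bf 45} (1997), 15--23.

\bibitem{L}
K. L\"owner, \"Uber monotone Matrixfunktionen, {\it Math. Z.} {\bf 38} (1934), 177--216.

\bibitem{T1}
K. Tanahashi, Best possibility of the Furuta inequality,
{\it Proc. Amer. Math. Soc.} {\bf 124} (1996), 141--146.

\bibitem{T2}
K. Tanahashi, The Furuta inequality with negative powers,
{\it Proc. Amer. Math. Soc.} {\bf 127} (1999), 1683--1692.

\bibitem{Y}
T. Yoshino, {\it Introduction to Operator Theory}, Pitman Research Notes in Mathematics
{\bf 300}, Longman, Harlow, 1993.

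\bibitem{YG}
J. Yuan and Z. Gao, Complete form of Furuta inequality,
{\it Proc. Amer. Math. Soc.} {\bf 136} (2008), 2859--2867.

\end{thebibliography}

\end{document}
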